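# Rankin–Selberg integrals for orthogonal groups generate the Langlands L-factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a quasi-split special orthogonal group over a $p$-adic field, and let $\pi,\tau$ be irreducible generic representations of $G$ and $\mathrm{GL}_r$. We prove, in all ranks, that the greatest common divisor of the local Rankin–Selberg integrals is the Langlands–Shahidi factor $L(s,\pi\times\tau)$. For unitary $\tau$ this holds with the good sections of Piatetski-Shapiro and Rallis. For general $\tau$ we show that those sections do not suffice, and we prove the theorem for a natural enlargement. We also prove the remaining cases of Loeffler's four conjectures on Novodvorsky's integral for $\mathrm{GSp}_4\times\mathrm{GL}_2$.

## 1. Introduction

Let $F$ be a finite extension of $\mathbb Q_p$ with residue field of size $q$. Put $R=\mathbb C[q^s,q^{-s}]$ and $\nu=|\det|$. The local Rankin–Selberg integrals for $\mathrm{GL}_n\times \mathrm{GL}_r$ span the fractional ideal $L(s,\pi\times\tau)R$ [JPSS]. Gelbart and Piatetski-Shapiro proposed a corresponding study for classical groups [GPSR]. We treat the two orthogonal cases, for all $r\ge1$:

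- **(B)** $G=\mathrm{SO}_{2n+1}$ is split, $n\ge1$, and $H=\mathrm{SO}_{2r}$ is split.
- **(D)** $G=\mathrm{SO}_{2n}$ is quasi-split, $n\ge 2$, and $H=\mathrm{SO}_{2r+1}$ is split.

Let $\pi$ and $\tau$ be irreducible generic representations of $G$ and $\mathrm{GL}_r$. Let $Q\subset H$ be the Siegel parabolic. The integrals $\Psi(W,f_s)$ of [GPSR, Gi, So3, K1] pair a Whittaker function $W\in\mathcal W(\pi)$ with a section $f_s$ of
$$I(\tau,s)=\mathrm{Ind}_Q^H(\tau\nu^{s-1/2}).$$

A section is *flat* if its restriction to a maximal compact subgroup is constant in the parameters. It is *holomorphic* if it is an $R$-linear combination of flat sections. Let $M^*(\tau,s)$ be the intertwining operator normalized by Shahidi's local coefficient. The module $\mathcal G_0(\tau)$ of *good sections* is generated by the holomorphic sections and the images of holomorphic sections under $M^*(\tau^\vee,1-s)$.

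The problem is whether the integrals of good sections span $L(s,\pi\times\tau)R$, where $L$ is Shahidi's factor. In case B this is the Artin factor of $\phi_\pi\otimes\phi_\tau$ by [JiS]. The two $\gamma$-factors are known to agree. This does not settle the problem, because $L(s,\pi\times\tau)$ and $L(1-s,\pi\times\tau^\vee)$ can have common poles.

### Previous results

To my knowledge, the best results were the following.

- In case D, Kaplan [K1] proved the equality for **tempered** $\pi$ and $\tau$, under a hypothesis on intertwining operators later established by Luo [Lu]. Outside the tempered case he obtained upper bounds involving an extra factor, and partial lower bounds. He noted that his methods adapt to case B.
- In case B, the equality for all generic representations was known only in low rank. The case $n=r=1$ is Jacquet–Langlands theory, the case $n=2$, $r=1$ follows from Takloo-Bighash [TB], and Cheng [Ch] proved the case $n=r=2$.
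- For Novodvorsky's integral on $\mathrm{GSp}_4\times\mathrm{GL}_2$, it was known for most theta lifts from $\mathrm{GSO}_{2,2}$ [So1], when the $\mathrm{GL}_2$-representation is not supercuspidal [Lo], and when the central character of $\pi$ is a square [Ch].

### New results

Write $\tau=\tau_1\times\dots\times\tau_l$ with each $\tau_j$ essentially square-integrable. The *exponent* $e(\tau_j)$ is the real number for which $\tau_j\nu^{-e(\tau_j)}$ is unitary.

**Theorem 1.** *Let $\pi$ and $\tau$ be irreducible and generic, in case B or D.*

*(a) Suppose that the exponents of $\tau$ differ pairwise by less than $1$. Then the integrals $\Psi(W,f_s)$ with $f_s\in\mathcal G_0(\tau)$ span $L(s,\pi\times\tau)R$.*

*(b) The bound is sharp: the conclusion fails for a pair on $\mathrm{SO}_9\times\mathrm{GL}_4$ in which $\tau$ has exponents $\pm\frac12$.*

Part (a) puts no condition on $\pi$. It applies to every unitary generic $\tau$, since the exponents then lie in $(-\frac12,\frac12)$ [Ta]. So it covers all finite local components of generic cuspidal automorphic representations, with no appeal to the Ramanujan conjecture.

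The failure in (b) occurs because $M^*$ dualizes all the $\tau_j$ at once. In §3 we define a module $\mathcal G(\tau)\supseteq\mathcal G_0(\tau)$ by also allowing the normalized operators that dualize only some of them.

**Theorem 2.** *For all irreducible generic $\pi$ and $\tau$, in case B or D, the integrals $\Psi(W,f_s)$ with $f_s\in\mathcal G(\tau)$ span $L(s,\pi\times\tau)R$. If $\operatorname{Re}s_0+e(\tau_j)>0$ for all $j$, then $\Psi(W,f_s)/L(s,\pi\times\tau)$ is nonzero at $s_0$ for some $W$ and some holomorphic section $f_s$.*

For the last theorem, put
$$\mathsf H=\{(h_1,h_2)\in\mathrm{GL}_2\times\mathrm{GL}_2:\det h_1=\det h_2\}\subset\mathrm{GSp}_4,$$
and let $\Sigma=\nu^{1/2}\times\nu^{-1/2}$. Central characters are written $\omega_\pi,\omega_\sigma$. Novodvorsky's factor $L^{\rm Nov}$ and its exceptional poles are recalled in §7.

**Theorem 3.** *Let $\pi$ and $\sigma$ be irreducible generic representations of $\mathrm{GSp}_4(F)$ and $\mathrm{GL}_2(F)$.*

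*(a) $L^{\rm Nov}(s,\pi\times\sigma)=L(s,\phi_\pi\otimes\phi_\sigma)$.*

*(b) If $\omega_\pi\omega_\sigma=1$, then $\dim\operatorname{Hom}_{\mathsf H}(\pi\otimes(\Sigma\boxtimes\sigma),\mathbb C)=1$.*

*(c) If $\omega_\pi\omega_\sigma=1$, the following are equivalent:*

1. *$s=0$ is an exceptional pole of $L^{\rm Nov}(s,\pi\times\sigma)$;*
2. *$\operatorname{Hom}_{\mathsf H}(\pi\otimes(1\boxtimes\sigma),\mathbb C)\neq0$;*
3. *the trivial representation is a direct summand of $\phi_\pi\otimes\phi_\sigma$.*

After twisting, and together with [Lo, Theorem E(b)], this proves all four conjectures of [Lo].

### Method

We deform $\pi$ and $\tau$ in families, following [JPSS, CPS]. The normalized integrals are entire in the parameters, and the difficulty is to exclude common zeros. The new step is that multiplicity one for *reducible* standard modules forces the ideal of these functions to be locally principal. A common zero must therefore lie on a hypersurface of common zeros. Along hypersurfaces, the functional equation decides the question. The converse phenomenon, that isolated zeros of a family of invariant forms produce extra multiplicity, is familiar from [KS].

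## 2. Results used

The smaller of the two quadratic spaces embeds in the larger. This defines the Bessel subgroup of $G\times H$ [GGP]. It is the semidirect product of the smaller group, embedded diagonally, with a unipotent subgroup $Y$ of the larger group, and it carries a character extending a character $\psi_Y$ of $Y$. A *Bessel functional* is a linear form equivariant for this character.

In (R1)–(R3), $\pi$ and $\tau$ are irreducible and generic for the characters used in the integral.

**(R1) The integrals** [So3, K1]. For holomorphic $f_s$, the integral converges absolutely for $\operatorname{Re}s\gg0$, is rational in $q^{-s}$, and defines a Bessel functional. It depends on $f_s$ only through the Whittaker model of $\tau$. Some choice of $W$ and of a holomorphic $f_s$ gives $\Psi=1$.

**(R2) The functional equation** [So3, So4, K1, K2]. There is a unit $\varepsilon\in R^\times$ such that
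$$\frac{\Psi(W,M^*(\tau,s)f_s)}{L(1-s,\pi\times\tau^\vee)}=\varepsilon\,\frac{\Psi(W,f_s)}{L(s,\pi\times\tau)}.$$
In case B with $r$ odd, the left side also involves the outer automorphism of $H$ and fixed translations of the data. These do not affect the $R$-modules spanned by the integrals.

**(R3) Standard modules and L-factors** [Mu, Sh2, CSh]. The representation $\pi$ equals its standard module, whose tempered data are generic. Shahidi's $L$-factors are multiplicative in Langlands data and under unitary induction of tempered representations. Those of tempered representations are holomorphic for $\operatorname{Re}s>0$.

**(R4) Multiplicity one** ([MW, Proposition 1.3], with [AGRS, GGP, Wa]). Call a representation of a special orthogonal group *weakly standard* if it is induced, from the stabilizer of an isotropic flag, from
$$\rho_1\nu^{c_1}\otimes\dots\otimes\rho_t\nu^{c_t}\otimes\rho_0,\qquad c_1\ge\dots\ge c_t\ge0,$$
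with all $\rho_i$ irreducible and tempered. It may be reducible. On the tensor product of weakly standard representations of $G$ and $H$, the space of Bessel functionals has dimension at most one.

We also use that a family induced from unramified twists of an irreducible representation is generically irreducible. For generic inducing data, Jacquet's Whittaker functional on such a family is entire and nowhere zero [CS, Sh1].

**Estimates.** Let $B=TU$ be a Borel subgroup of a quasi-split group, $\lambda$ a Whittaker functional, and $v$ a vector fixed by a compact open subgroup $K'$. Then $W(t)=\lambda(tv)$ is supported where $|\alpha(t)|\le C$ for all simple roots $\alpha$, with $C$ depending only on $K'$.

Choose a small compact open subgroup $K''$ with an Iwahori factorization, so that the Whittaker character is trivial on $K''\cap U$ and $t^{-1}(K''\cap\bar B)t\subset K'$ throughout this region. In the region, $W(t)=\lambda(e_{K''}tv)$ is a matrix coefficient, where $e_{K''}$ denotes averaging over $K''$. Hence:

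- **(E1)** For tempered representations, $|W(t)|\ll\delta_B^{1/2}(t)(1+\log\|t\|)^N$.
- **(E2)** For a flat section of an induced family, $|W(t)|\ll\|t\|^N$ locally uniformly in the parameters.

The convergence proofs behind (R1) use only smoothness and bounds of this kind on support and growth. So convergence for $\operatorname{Re}s\gg0$ is locally uniform in induced families.

## 3. Intertwining operators and the module $\mathcal G(\tau)$

A *datum* is a sequence $\boldsymbol\tau=(\tau_1,\dots,\tau_l)$ of essentially square-integrable representations of general linear groups, of total size $r$. Put
$$I(\boldsymbol\tau)=\mathrm{Ind}_Q^H(\tau_1\times\dots\times\tau_l).$$
The group $\mathfrak W$ of signed permutations acts on data, a sign change replacing $\tau_j$ by $\tau_j^\vee$. Define $w_0$ by $w_0\boldsymbol\tau=(\tau_l^\vee,\dots,\tau_1^\vee)$.

For $w\in\mathfrak W$, let
$$N_w:I(\boldsymbol\tau)\longrightarrow I(w\boldsymbol\tau)$$
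be the intertwining operator normalized to preserve Jacquet's Whittaker functional [Sh1]. In case B we use a Whittaker character fixed by the outer automorphism. When the dualized blocks have odd total size, $H$ then acts on the target through that automorphism. Such a twist preserves the class of weakly standard representations.

Replace each $\tau_j$ by $\tau_j\nu^{b_j}$. Then $N_w$ is rational in the $q^{b_j}$, and $N_{ww'}=N_wN_{w'}$. The simple reflections give *elementary operators*. Up to nowhere vanishing factors, these are induced from normalized operators of the forms
$$\eta\times\eta'\to\eta'\times\eta,\qquad I(\eta)\to I(\eta^\vee).$$
Elements of $\mathfrak W$ correspond to the chambers cut out by the roots $b_i\pm b_j$ and $b_j$. Reduced decompositions give the following.

> **(F)** The operator $N_{w'}N_w^{-1}$ is a product of elementary operators, one for each wall separating the chambers of $w$ and $w'$. The operator for the wall $\alpha=0$ is holomorphic and invertible outside a discrete set of hyperplanes $\alpha=\text{const}$.

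The walls separating $1$ from $w_0$ are those of the roots $b_i+b_j$ and $b_j$.

Now let $\tau=\tau_1\times\dots\times\tau_l$ be irreducible, and put $\boldsymbol\tau_s=(\tau_j\nu^{s-1/2})_j$. Along this line the operators for the roots $b_i-b_j$ are isomorphisms, by Lemma 3.1(a) below. So every $N_w^{\pm1}$ restricts to a rational function of $q^s$. The restriction of $N_{w_0}$ is $M^*(\tau,s)$, up to a unit of $R$ depending on conventions.

**Definition.** Let $\mathcal H_w$ be the $R$-module of holomorphic sections of $I(w\boldsymbol\tau_s)$. Put
$$\mathcal G(\tau)=\sum_{w\in\mathfrak W}N_w^{-1}\mathcal H_w.$$
In this notation, $\mathcal G_0(\tau)=\mathcal H_1+N_{w_0}^{-1}\mathcal H_{w_0}$.

**Lemma 3.1.** *Let $\eta,\eta'$ be essentially square-integrable. As functions of unramified twists:*

*(a) the normalized operator $\eta\times\eta'\to\eta'\times\eta$ is holomorphic if $e(\eta)-e(\eta')<1$, or if $\eta\times\eta'$ is irreducible;*

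*(b) the normalized operator $I(\eta)\to I(\eta^\vee)$ is holomorphic if $e(\eta)<\frac12$.*

Part (b) also follows from [Lu]. We give a short proof.

*Proof.* At a pole, the leading coefficient of the operator has as its image a nonzero subrepresentation killed by the Whittaker functional. So there is no pole if the target embeds in its Whittaker model.

In (a) the target is irreducible or is a standard module, because the exponents of linked segments differ by at least $1$. It therefore embeds in its Whittaker model [JS].

In (b), if $e(\eta)=0$, the operator is unitary up to a constant and hence holomorphic [Sh1, §3]. Suppose that $\eta$ is supercuspidal and $e(\eta)\ne0,\frac12$. Then $I(\eta^\vee)$ is irreducible or has a unique irreducible subrepresentation, which is generic [Sh2, Theorem 8.1]. So for supercuspidal $\eta$ a pole requires $e(\eta)=\frac12$.

Next suppose that $\eta\hookrightarrow\eta_1\times\dots\times\eta_m$, with the $\eta_i$ essentially square-integrable. Up to a nonzero constant, the operator on $I(\eta\nu^z)$ is the restriction of $N_{w_0}$ on $I(\eta_1\nu^z,\dots,\eta_m\nu^z)$. Indeed, for general $z$, the operator $N_{w_0}$ maps the unique generic constituent $I(\eta\nu^z)$ onto $I(\eta^\vee\nu^{-z})$ and preserves Whittaker functionals. By (F), it is enough to prove holomorphy of the elementary operators on $I(\eta_i)$ and on $\eta_i\times\eta_j^\vee$ for $i<j$.

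Write $\eta=[-A,B]$ for the irreducible subrepresentation of $\rho\nu^B\times\rho\nu^{B-1}\times\dots\times\rho\nu^{-A}$, with $\rho$ unitary supercuspidal. If $B<0$ or $2B\notin\mathbb Z$, this embedding suffices, by (a) and the supercuspidal case.

Otherwise $A-B\in\mathbb Z$, and $e(\eta)<\frac12$ gives $A\ge B$. The case $A=B$ is the unitary one. If $A>B$, use
$$\eta\hookrightarrow[-B,B]\times[-A,-B-1].$$
The three elementary operators are covered by the unitary case, the case $B<0$, and (a). ∎

**Corollary 3.2.** *If $\operatorname{Re}s_0+e(\tau_j)>0$ for all $j$, then $\mathcal G(\tau)$ and $\mathcal H_1$ have the same localization at $s_0$. If the exponents of $\tau$ differ pairwise by less than $1$, then $\mathcal G(\tau)=\mathcal G_0(\tau)$.*

*Proof.* Let $e_j$ be the exponents of $\boldsymbol\tau_{s_0}$, and suppose that all $e_j>-\frac12$. In $N_w^{-1}$, the factor for the root $b_i+b_j$ has exponent difference $-e_i-e_j<1$. The factor for $b_j$ has exponent $-e_j<\frac12$. The other factors are isomorphisms. By Lemma 3.1, every $N_w^{-1}$ is holomorphic at $s_0$. This proves the first claim.

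If all $e_j<\frac12$, the same argument for $w_0\boldsymbol\tau_{s_0}$ shows that $\mathcal G(\tau)$ and $N_{w_0}^{-1}\mathcal H_{w_0}$ agree at $s_0$. Under the second hypothesis, one of these two situations holds at every $s_0$. ∎

## 4. The tempered upper bound

**Proposition 4.1.** *If $\pi$ and $\tau$ are irreducible, generic and tempered, and $f_s$ is holomorphic, then $\Psi(W,f_s)/L(s,\pi\times\tau)\in R$.*

*Proof.* By Lemma 3.1 and (F), $M^*(\tau,s)$ is holomorphic for $\operatorname{Re}s<1$.

**Case D.** Kaplan [K1] proves the proposition on the hypothesis that $L(2s-1,\tau,\mathrm{Sym}^2)^{-1}M(\tau,s)$ and its analogue for $\tau^\vee$ are entire, where $M$ is the unnormalized operator. This operator is holomorphic for $\operatorname{Re}s>\frac12$, where the integral defining $M$ converges. Up to a unit it equals $L(2-2s,\tau^\vee,\mathrm{Sym}^2)^{-1}M^*(\tau,s)$, so it is also holomorphic for $\operatorname{Re}s<1$. The hypothesis holds.

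**Case B.** It is enough to show that $\Psi$ is holomorphic for $\operatorname{Re}s>0$. The same statement for $\tau^\vee$, together with (R2), then covers $\operatorname{Re}s<1$.

Put $m=\min(n,r)$. Put $d=n-r$ if $r\le n$, and $d=r-n-1$ otherwise. Let $\delta$ be the Borel modulus character of the smaller group. We claim that, for any generic $\pi$ and $\tau$, the integral $\Psi$ is a finite $R$-linear combination of integrals
$$\int_{(F^\times)^m}W'(t)\,W''(t)\,\delta_Q^{1/2}(t)\,\delta^{-1}(t)\,|\det t|^{s-\frac12-d}\,dt, \tag{1}$$
where $W'\in\mathcal W(\pi)$, $W''\in\mathcal W(\tau)$, and $t$ occupies the first $m$ diagonal entries.

The claim implies what we need. The square root of the Borel modulus of the larger group is $\delta^{1/2}(t)|\det t|^{d+1/2}$. So by (E1) the integrand is bounded by $|\det t|^{\operatorname{Re}s}$ times a power of $1+\log\|t\|$. It is supported where $|t_1|\ll\dots\ll|t_m|\ll1$. Thus (1) converges for $\operatorname{Re}s>0$.

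To prove the claim, view $f_s$ as scalar-valued by composing it with the Whittaker functional of $\tau$.

*Suppose $r\le n$.* Then
$$\Psi=\int_{U_H\backslash H}\int_{\bar X}W(\bar xh)f_s(h)\,d\bar x\,dh,$$
where $\bar X\cong M_{(n-r)\times r}$ is the lower unipotent block in $\mathrm{GL}_n\subset G$. Write $h=tk$ by the Iwasawa decomposition. Moving $t$ past $\bar x$ contributes $|\det t|^{-d}$. The function $\bar x\mapsto W(t\bar xk)$ is supported in a compact set independent of $t$ and $k$ [So3, §4]. This gives (1).

*Suppose $r>n$.* Let $e_{\pm1},\dots,e_{\pm r}$ be a hyperbolic basis for the space of $H$. The group $G$ is the stabilizer, in the special orthogonal group of $\langle e_{\pm1},\dots,e_{\pm(n+1)}\rangle$, of an anisotropic vector $u_{d+1}\in\langle e_{\pm(n+1)}\rangle$.

For $i\le d$, put $u_i=e_{-(r+1-i)}$ and $E_i=\langle u_1,\dots,u_i\rangle$. Then $Y$ is the unipotent radical of the stabilizer of this flag. The character $\psi_Y(y)$ is $\psi$ of a linear combination, with nonzero weights, of the $u_i$-coordinates of $yu_{i+1}$ for $1\le i\le d$. Up to a fixed right translation of $f_s$,
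$$\Psi=\int_{U_G\backslash G}W(g)\int_{\bar X}f_s(\bar xg)\psi_Y^{-1}(\bar x)\,d\bar x\,dg.$$
Here $\bar X\subset Y$ is the product of the root groups for $-\epsilon_i-\epsilon_j$ with $i<j$ and $j\ge n+2$.

We use the usual orbit argument. Identify $Q\backslash H$ with a family of maximal isotropic subspaces $\Lambda$. Let $\mathcal U$ be the open $GY$-stable set where $\Lambda\cap E_d=0$. For $\Lambda\notin\mathcal U$, take the largest $i\le d$ for which there is $u\in\Lambda\cap E_i$ with $u\notin E_{i-1}$.

There is $v\in\Lambda\cap E_i^\perp$ with $\langle v,u_{i+1}\rangle\ne0$. Otherwise $u_{i+1}\in\Lambda+E_i$, which contradicts the maximality of $i$ if $i<d$, and the isotropy of $\Lambda$ if $i=d$. The one-parameter group $\exp(F\,u\wedge v)$ lies in $Y$ and in the unipotent radical of the stabilizer of $\Lambda$, and $\psi_Y$ is nontrivial on it.

By the localization principle [BZ], the $(Y,\psi_Y)$-coinvariants of the sections over the complement of $\mathcal U$ vanish. We apply this with inducing module $\tau\otimes R$. Since $\Psi$ is a Bessel functional, we may assume that $f_s$ is supported in $\mathcal U$.

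The orbit map embeds $\bar X$ as a closed subset of $\mathcal U$, namely a fibre of $\Lambda\mapsto(\Lambda\cap E_d^\perp)+E_d$. So $\bar x\mapsto f_s(\bar xk)$ has compact support, uniformly for $k$ in a maximal compact subgroup of $G$. Write $g=tk$ and move $t$ past $\bar x$. This contributes $|\det t|^{-d}$ and gives (1). ∎

## 5. Proof of Theorem 2

### 5.1. The family

By (R3), $\pi$ is the member $\pi_{a^0}$ of a family
$$\pi_a=\pi_1\nu^{a_1}\times\dots\times\pi_k\nu^{a_k}\rtimes\pi_{\rm t},\qquad a^0_1\ge\dots\ge a^0_k\ge0,$$
with the $\pi_i$ unitary square-integrable and $\pi_{\rm t}$ generic tempered. Similarly, $\tau$ comes from the member $b=b^0$ of a family of data
$$\boldsymbol\eta_b=(\eta_1\nu^{b_1},\dots,\eta_l\nu^{b_l}),$$
with the $\eta_j$ unitary. Write $\tau(b)=\eta_1\nu^{b_1}\times\dots\times\eta_l\nu^{b_l}$.

Let $X=\mathbb C^{k+l}$, with points $x=(a,b)$. For $z\in\mathbb C$, let $x+z$ be the point obtained by adding $z$ to every $b_j$. Call $x$ *regular* if $\pi_a$ and $\tau(b)$ are irreducible. The other points lie in a proper analytic subset that is stable under $x\mapsto x+z$. Put
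$$L_+(x)=\prod_jL(\tfrac12+b_j,\pi_{\rm t}\times\eta_j)\prod_{i,j}L(\tfrac12+b_j+a_i,\pi_i\times\eta_j)\,L(\tfrac12+b_j-a_i,\pi_i^\vee\times\eta_j).$$
Define $L_-(x)$ by replacing each $(\eta_j,b_j)$ with $(\eta_j^\vee,-b_j)$. For regular $x$, (R3) gives
$$L(s,\pi_a\times\tau(b))=L_+(x+s-\tfrac12),\qquad L(1-s,\pi_a\times\tau(b)^\vee)=L_-(x+s-\tfrac12).$$
It also gives the following.

> **(P)** The poles of $L_\pm$ lie on hyperplanes $b_j=c$ or $b_j\pm a_i=c$. For $L_+$ we have $\operatorname{Re}c\le-\frac12$, and for $L_-$ we have $\operatorname{Re}c\ge\frac12$.

For flat sections $v$ of $\pi_a$ and $f$ of $I(\boldsymbol\eta_b)$, let $\Psi(v,f;x)$ be the integral formed using Jacquet's functionals on $\pi_a$ and $\tau(b)$.

**Proposition 5.1.** *The function $Z(v,f;x)=\Psi(v,f;x)/L_+(x)$ extends to an entire function on $X$. The common zeros of these functions lie in the polar set of $L_+$.*

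*Proof.* For $\operatorname{Re}z\gg0$, locally uniformly in $x$, the function $Z(v,f;x+z)$ is holomorphic. It has period $2\pi i/\log q$ in $z$. So it has a Laurent expansion
$$Z(v,f;x+z)=\sum_{m\in\mathbb Z}d_m(x)q^{-mz},$$
where each $d_m$ is entire on $X$ and $d_m(x+z)=q^{-mz}d_m(x)$.

If $x$ is regular and purely imaginary, this sum is finite by Proposition 4.1. By Baire's theorem, there is an $M$ such that all $d_m$ with $|m|>M$ vanish on one nonempty open subset of $i\mathbb R^{k+l}$. These $d_m$ then vanish identically. Thus $\sum_{|m|\le M}d_m$ is the required extension.

At any $x$, the spaces of Whittaker functions of $\pi_a$ and $\tau(b)$ are nonzero and of finite length. So they contain Whittaker models of irreducible representations. Applying (R1) to these shows that $1/L_+(x)$ is a linear combination of values $Z(v,f;x)$. ∎

### 5.2. Codimension one

For $w\in\mathfrak W$ and a flat section $f$ of $I(w\boldsymbol\eta_b)$, put
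$$Z_w(v,f;x)=Z(v,N_w^{-1}f;x).$$
This is meromorphic on $X$, since $N_w^{-1}f$ is a finite combination of flat sections with meromorphic coefficients. Put $\epsilon_j(w)=-1$ if $w$ dualizes $\eta_j\nu^{b_j}$, and $\epsilon_j(w)=1$ otherwise.

**Proposition 5.2.** *The functions $Z_w(v,f)$ are entire. For fixed $w$, any irreducible hypersurface on which they all vanish is a hyperplane $b_j=c$ with $\epsilon_j(w)\operatorname{Re}c\le-\frac12$.*

*Proof.* By Proposition 5.1, (F) and (P), all poles and common zeros lie in a locally finite union of hyperplanes $D=\{\lambda=c\}$, where $\lambda$ is one of
$$b_j\pm a_i,\qquad b_i-b_j,\qquad b_i+b_j\ \ (i\neq j),\qquad b_j.$$
Fix such a $D$. Let $o(w)$ be the least order of vanishing along $D$ of the functions $Z_w(v,f)$. We make three observations.

(i) *If no wall parallel to $D$ separates $w$ and $w'$, then $o(w)=o(w')$.* By (F), the operator $N_{w'}N_w^{-1}$ is holomorphic and invertible at a general point of $D$.

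(ii) *If $p$ is an ordinary permutation, then $o(p)\ge0$, with equality unless $L_+$ has a pole along $D$.* The operator $N_p$ is induced from an operator on $\mathrm{GL}_r$ that preserves Whittaker functionals. So $Z_p$ is the function $Z$ for the reordered datum, and Proposition 5.1 applies.

(iii) *If $\lambda$ is not of the form $b_i-b_j$, then $o(w_0)\ge0$, with equality unless $L_-$ has a pole along $D$.* The lines $x+\mathbb C$ are transverse to $D$, so a general point $x\in D$ is regular. Restrict the functions $Z_{w_0}(v,f)$ to the line through $x$. By (R2), they span the same $R$-module as the integrals of holomorphic sections of $I(\tau(b)^\vee,1-s)$ divided by $L_-$. By Proposition 5.1 for the dual datum, these are holomorphic, and they have no common zero outside the poles of $L_-$.

Now take each type of $\lambda$ in turn.

- If $\lambda=b_j\pm a_i$, no wall is parallel to $D$, so $o(w)=o(1)=o(w_0)$. By (P), $L_+$ and $L_-$ cannot both have a pole along $D$. Hence $o(w)=0$.
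- If $\lambda=b_i-b_j$, then $w$ is on the same side of the wall as some permutation. Since $L_+$ has no pole along $D$, we get $o(w)=0$.
- If $\lambda=b_i+b_j$, then $w$ is on the same side as $1$ or $w_0$. Neither $L_+$ nor $L_-$ has a pole along $D$, so $o(w)=0$.
- If $\lambda=b_j$, then $o(w)=o(1)$ when $\epsilon_j(w)=1$, and $o(w)=o(w_0)$ otherwise. So $o(w)\ge0$. By (P), equality holds unless $\epsilon_j(w)\operatorname{Re}c\le-\frac12$.

A meromorphic function with no polar divisor is entire, so the proposition follows. ∎

### 5.3. Multiplicity one excludes zeros in higher codimension

**Lemma 5.3.** *Let $\rho_x$, for $x\in\mathbb C^N$, be representations of a group $S$ on one vector space $\mathcal V$. Assume that each map $x\mapsto\rho_x(g)v$ is holomorphic with values in a finite-dimensional subspace. Let $Z$ be a nonzero linear map from $\mathcal V$ to the entire functions, such that $v\mapsto Z(v)(x)$ is $\rho_x$-invariant for every $x$.*

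*Suppose that the space of $\rho_{x_0}$-invariant linear forms has dimension at most one. If all $Z(v)$ vanish at $x_0$, then they all vanish on an irreducible hypersurface through $x_0$.*

*Proof.* Let $\mathcal O$ be the Noetherian local ring of holomorphic germs at $x_0$, with maximal ideal $\mathfrak m$. Let $J\subset\mathcal O$ be the ideal generated by the $Z(v)$. The linear map $\mathcal V\to J/\mathfrak mJ$ is surjective.

This map is also $\rho_{x_0}$-invariant. Indeed, if $\rho_x(g)v=\sum_i h_i(x)v_i$, then
$$Z(v)=\sum_i h_iZ(v_i)\equiv\sum_i h_i(x_0)Z(v_i)=Z(\rho_{x_0}(g)v)\pmod{\mathfrak mJ}.$$
Therefore $\dim J/\mathfrak mJ\le1$. By Nakayama's lemma, $J$ is generated by a single function $Z(v_0)\neq0$.

If $Z(v_0)(x_0)=0$, take an irreducible component $D$ of the zero set of $Z(v_0)$ passing through $x_0$. Every $Z(v)$ is divisible by $Z(v_0)$ near $x_0$. So it vanishes on a nonempty open subset of $D$, and hence on $D$. ∎

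### 5.4. Conclusion

Put $x^0=(a^0,b^0)$. The functions $\Psi(W,f_s)/L(s,\pi\times\tau)$ with $f_s\in\mathcal G(\tau)$ span the $R$-module generated by all
$$Z_w(v,f;x^0+s-\tfrac12).$$
These are rational in $q^s$, and entire by Proposition 5.2. So the module is an ideal of $R$. We must show that it has no zero.

Fix $s_0$ and put $x_0=x^0+s_0-\frac12$. Choose $w$ so that the exponents of $w\boldsymbol\eta_b$ at $x_0$ are nonnegative and nonincreasing. Then both $\pi_a$ and $I(w\boldsymbol\eta_b)$ are weakly standard at $x_0$.

The form $Z_w(\cdot,\cdot\,;x)$ is a Bessel functional on $\pi_a\otimes I(w\boldsymbol\eta_b)$ for general $x$, and so for all $x$ by continuity. By (R4), Lemma 5.3 applies at $x_0$, with $S$ the Bessel subgroup and the action twisted by the inverse of its character.

If all $Z_w(v,f)$ vanished at $x_0$, they would vanish on a hypersurface through $x_0$. Proposition 5.2 would then give $\epsilon_j(w)\operatorname{Re}b_j\le-\frac12$ at $x_0$ for some $j$. This contradicts the choice of $w$. So the ideal is $R$.

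The last assertion of Theorem 2 follows from the first part of Corollary 3.2. ∎

## 6. Proof of Theorem 1

Part (a) follows from Theorem 2 and Corollary 3.2.

For (b), take pairwise non-isomorphic supercuspidal representations $\rho_1,\dots,\rho_4$ of $\mathrm{GL}_2$ with trivial central character. By [JiS], there is a generic supercuspidal representation $\pi$ of $\mathrm{SO}_9$ with parameter $\bigoplus_i\phi_{\rho_i}$. Put
$$\tau=\rho_1\nu^{1/2}\times\rho_2\nu^{-1/2}.$$
This is irreducible and generic. Both $L(s,\pi\times\tau)$ and $L(1-s,\pi\times\tau^\vee)$ have a simple pole at $s=\frac12$.

The Whittaker functions of $\pi$ are compactly supported modulo $U_G$. By (1), the integrals of holomorphic sections are entire, both for $\tau$ and for $\tau^\vee$. By (R2), the integrals of the remaining generators of $\mathcal G_0(\tau)$ lie in
$$\frac{L(s,\pi\times\tau)}{L(1-s,\pi\times\tau^\vee)}\,R.$$
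So every integral of a good section is holomorphic at $s=\frac12$, whereas $L(s,\pi\times\tau)$ has a pole there. ∎

## 7. Proof of Theorem 3

Let $f_1,\dots,f_4$ be the standard basis of the symplectic space $F^4$, with $\langle f_1,f_4\rangle=\langle f_2,f_3\rangle=1$. The two factors of $\mathsf H$ act on the planes $Ff_1+Ff_4$ and $Ff_2+Ff_3$. Write $\mathrm{SL}_2$ for the subgroup of the first factor, and $Z^J$ for its upper unipotent subgroup. Let $N_2\subset\mathrm{GL}_2$ be the upper unipotent subgroup. For $\gamma\in\mathrm{GL}_2$, put $g_\gamma=\mathrm{diag}(\det\gamma,\gamma,1)$.

The factor $L^{\rm Nov}$ generates the span of the integrals
$$Z(W,\Phi,W_\sigma;s)=\int_{(N_2\times N_2)\backslash\mathsf H}W(h)\,\Phi((0,1)h_1)\,W_\sigma(h_2)\,|\det h_1|^s\,dh,$$
where $\Phi\in\mathcal S(F^2)$. This span contains $1$. The factor $L_{\rm reg}$ generates the span of the integrals
$$\int_{N_2\backslash\mathrm{GL}_2}W(g_\gamma)W_\sigma(\gamma)|\det\gamma|^{s-1}d\gamma. \tag{2}$$
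The *exceptional poles* are the poles of $L^{\rm Nov}/L_{\rm reg}$. See [Lo, §5] for these facts.

Loeffler [Lo, Theorems A, B, D, E] proves (a) and (c) when $\sigma$ is not supercuspidal. He proves (b) when $\omega_\pi$ is a square, and also when $\sigma$ is not supercuspidal and $0$ is not an exceptional pole. He shows in [Lo, §9.1] that the space in (b) is always nonzero, and that (b) implies the equivalence of (c)(1) and (c)(2). We prove what remains.

We use the classification and parameters in [RS, Appendix A]. In particular, for supercuspidal $\rho$, let $\chi\rtimes\rho$ be induced from the representation $\mathrm{diag}(t,A,t^{-1}\det A)\mapsto\chi(t)\rho(A)$ of the Klingen Levi subgroup. It is reducible exactly when $\chi=1$, or $\chi=\xi\nu^{\pm1}$ with $\xi$ of order two and $\xi\rho\cong\rho$. When irreducible, it is isomorphic to $\chi^{-1}\rtimes\chi\rho$ and has parameter $\phi_\rho\oplus\chi\phi_\rho$.

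### 7.1. Comparison with $\mathrm{GL}_4\times\mathrm{GL}_2$

Let $\Pi$ be the irreducible representation of $\mathrm{GL}_4$ with parameter $\phi_\pi$.

**Proposition 7.1.** *If $\Pi$ is generic, then Theorem 3(a) holds.*

*Proof.* We use the formula for Whittaker functions of theta lifts that goes back to Jacquet, Piatetski-Shapiro and Shalika; see [So2].

The group $\mathrm{GL}_4$ acts on the quadratic space $\wedge^2F^4$ with similitude $\det$. Use the isotropic subspace $\wedge^2F^3$, with basis $e_{12},e_{13},e_{23}$, to realize the Weil representation $\Omega$ on Schwartz functions of $y=(y_1,y_2,y_3)\in(F^4)^3$. If $m\in\mathrm{GL}_3$ and $g\in\mathrm{GSp}_4$ has similitude $\det m$, then
$$\Omega(g,\mathrm{diag}(m,1))\varphi(y)=|\det m|\,\varphi(g^{-1}y\,{\wedge^2}m).$$
The root groups $(1,4),(2,4),(3,4)$ of $\mathrm{GL}_4$ act by multiplication by the additive characters given by $\langle y_1,y_2\rangle$, $\langle y_1,y_3\rangle$, $\langle y_2,y_3\rangle$, up to sign. By the construction of the local Langlands correspondence in [GT], $\Pi$ is a quotient of the $\mathrm{GL}_4$-module $\Theta=(\Omega\otimes\pi)_{\mathrm{Sp}_4}$.

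Any Whittaker functional on $\Theta$ factors through restriction of $\varphi$ to
$$\mathcal Y=\{y:\langle y_1,y_2\rangle=\langle y_1,y_3\rangle=0,\ \langle y_2,y_3\rangle=1\}.$$
The root group $(2,3)$ acts by $y_2\mapsto y_2+ty_1$. It acts trivially on the locus $y_1=0$, which therefore supports no Whittaker functional. The complement of that locus is the $\mathrm{Sp}_4$-orbit of $y^0=(f_1,f_2,f_3)$, with stabilizer $Z^J$.

For upper unipotent $m$, we have $y^0\wedge^2m=ny^0$, where $n\in\mathrm{Sp}_4$ is upper unipotent with $n_{12}=m_{23}$ and $n_{23}=m_{12}$. So the Whittaker functionals on $\Theta$ inject into those on $\pi$. As $\Pi$ is generic, they all factor through $\Pi$.

Consider
$$\ell(\varphi\otimes W)=\int_{Z^J\backslash\mathrm{Sp}_4}W(g)\varphi(g^{-1}y^0)\,dg.$$
Its convergence is shown below, and the formulas above show that it is a Whittaker functional on $\Theta$. For $m=\mathrm{diag}(\gamma,1)$ we have $y^0\wedge^2m=g_\gamma y^0$. Conjugation by $g_\gamma$ scales the measure on $Z^J\backslash \mathrm{Sp}_4$ by $|\det\gamma|^{-1}$. Hence
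$$\ell\big(\mathrm{diag}(\gamma,1_2)(\varphi\otimes W)\big)=\int_{Z^J\backslash\mathrm{Sp}_4}W(g_\gamma g)\varphi(g^{-1}y^0)\,dg. \tag{3}$$

The map $\mathrm{Sp}_4\times(Ff_1+Ff_4)\to\mathcal Y$ given by $(g,u)\mapsto g^{-1}(u,f_2,f_3)$ is a principal $\mathrm{SL}_2$-bundle. So $\mathcal S(\mathcal Y)$ is spanned by the fibre integrals of functions $\beta\otimes\Phi$, with $\beta\in C_c^\infty(\mathrm{Sp}_4)$ and $\Phi\in\mathcal S(F^2)$. For such a function, (3) unfolds to $K_{\pi(\beta)W,\Phi}(\gamma)$, where
$$K_{W,\Phi}(\gamma)=\int_{Z^J\backslash\mathrm{SL}_2}W(g_\gamma h)\,\Phi(h^{-1}f_1)\,dh.$$
This integrand has compact support. Indeed, for $h=\mathrm{diag}(t,t^{-1})k$, the first factor vanishes for large $|t|$ and the second for small $|t|$. This also proves the convergence of $\ell$.

The vector $h^{-1}f_1$ is a fixed invertible linear function of $(0,1)h$. Writing elements of $\mathsf H$ as $g_\gamma h$, we find that Novodvorsky's integrals are exactly the integrals
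$$\int_{N_2\backslash\mathrm{GL}_2}K_{W,\Phi}(\gamma)W_\sigma(\gamma)|\det\gamma|^{s-1}d\gamma.$$
In particular $\ell\neq0$. So the functions $K_{W,\Phi}$ span the functions $\gamma\mapsto W_\Pi(\mathrm{diag}(\gamma,1_2))$ with $W_\Pi\in\mathcal W(\Pi)$. By [JPSS], the integrals span $L(s,\Pi\times\sigma)R$. ∎

### 7.2. Proof of (a)

**Lemma 7.2.** *Let $\rho,\sigma$ be supercuspidal. Let $\sigma_1=\mu_1\times\mu_2$ be a possibly reducible principal series with $\mu_1/\mu_2\ne(\chi\nu)^{\pm1}$. Then*
$$\dim\operatorname{Hom}_{\mathsf H}\big((\chi\rtimes\rho)\otimes(\sigma_1\boxtimes\sigma),\mathbb C\big)\le1.$$

*Proof.* The group $\mathsf H$ has three orbits on the Klingen flag variety $\mathbb P^3(F)$: the lines in the first plane, the lines in the second plane, and an open orbit.

Under the first $\mathrm{SL}_2$, the sections over the first orbit form a sum of copies of the principal series of $\chi\nu$. By hypothesis, they do not pair with $\sigma_1$. Under the second $\mathrm{SL}_2$, the sections over the second orbit form a sum of principal series. They do not pair with the supercuspidal $\sigma$.

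The stabilizer of the line through $f_1+f_2$ consists of the pairs
$$\left(\begin{pmatrix}a&x\\0&d\end{pmatrix},\begin{pmatrix}a&y\\0&d\end{pmatrix}\right).$$
Up to a character, it acts on $\rho$ through $\left(\begin{smallmatrix}a&x+y\\0&d\end{smallmatrix}\right)$. By the Kirillov model of $\rho$, the sections over the open orbit are compactly induced from a character of $F^\times(N_2\times N_2)$ that is nontrivial on both copies of $N_2$. Uniqueness of Whittaker functionals on $\sigma_1$ and $\sigma$ gives the bound. ∎

Every generic $\pi$ is a standard module. So it lies in an induced family $\pi_a$ whose general member with $a$ imaginary is irreducible and essentially tempered. For such members $\Pi$ is generic, and Proposition 7.1 applies. The Laurent series argument of Proposition 5.1 now shows that $Z/L$ is entire in $(a,s)$, where $L$ is the Artin factor of the induced parameter tensored with $\phi_\sigma$.

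Since the integrals span a space containing $1$, it remains to show that $Z/L$ is not identically zero at a pole $s_0$ of $L$. We may assume that $\sigma$ is supercuspidal and that $\Pi$ is not generic.

Because $L$ has a pole, $\phi_\pi$ involves a two-dimensional irreducible representation of the Weil group. Because $\Pi$ is not generic, $\pi$ is not essentially tempered. This leaves types VII and X of [RS]. In type X, the two characters in $\phi_\pi$ have ratio different from $\nu^{\pm1}$, so $\Pi$ would be generic. Hence $\pi=\chi\rtimes\rho$ with $\chi\rho\cong\rho\nu^{\pm1}$. Irreducibility forces $\chi=\nu^{\pm1}$. Replacing $(\chi,\rho)$ by $(\chi^{-1},\chi\rho)$ if necessary, we may assume that $\rho\cong\sigma^\vee\nu^{-s_0}$.

Use the family $\pi_a=\nu^a\rtimes\rho$, and let $a_0=\pm1$ correspond to $\pi$. By Proposition 7.1, the functions $Z/L$ have no common zero with $a\neq a_0$ close to $a_0$. On the line $a=a_0$, their common zeros are among the poles of $L$. So no curve of common zeros passes through $(a_0,s_0)$.

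An $\mathsf H$-invariant form on $\pi\otimes\mathcal S(F^2)\otimes\sigma\otimes\nu^{s_0}$ factors through the largest quotient of $\mathcal S(F^2)$ with the appropriate central character. By [Lo, §3.2], this quotient is a principal series $\mu_1\times\mu_2$ with
$$(\mu_1/\mu_2)^{\pm1}=\omega_\pi\omega_\sigma\nu^{2s_0-1}=\chi\nu^{-1}.$$
Since $\chi^2\ne1$, Lemma 7.2 shows that these forms span a space of dimension at most one. By Lemma 5.3, $(a_0,s_0)$ is not a common zero. This proves (a). ∎

### 7.3. Proof of (b) and (c)

Assume that $\omega_\pi\omega_\sigma=1$. Let $\mathrm{GL}_2$ act on $E=\pi_{Z^J}$ through $\gamma\mapsto g_\gamma$. Frobenius reciprocity gives
$$\operatorname{Hom}_{\mathsf H}(\pi\otimes(\Sigma\boxtimes\sigma),\mathbb C)=\operatorname{Hom}_{\mathrm{GL}_2}(E\otimes\sigma,\mathbb C).$$
As in [RS, §2.5], $E$ is a module for the mirabolic subgroup of $\mathrm{GL}_3$. Its Bernstein–Zelevinsky filtration has the following three graded pieces, listed from the bottom. Compact induction is unnormalized.

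- $E_3=\text{c-Ind}_{N_2}^{\mathrm{GL}_2}\psi$. The space of its pairings with $\sigma$ is one-dimensional.

- $E_2=\text{c-Ind}_{P_2}^{\mathrm{GL}_2}D$, where $P_2=\{\left(\begin{smallmatrix}a&*\\0&1\end{smallmatrix}\right)\}$ and $D$ is the Whittaker quotient of the Siegel Jacquet module. The group $P_2$ acts on the constituents of $D$ by $\alpha(a)|a|^{3/2}$, where $\alpha$ occurs in the semisimplification of $\phi_\pi$. The pairings with $\sigma$ are $\operatorname{Hom}_{P_2}(D\otimes\sigma,|a|)$. They vanish if $\sigma$ is supercuspidal. If $\sigma^\vee=\alpha_1\times\alpha_2$, they vanish unless some $\alpha$ equals some $\alpha_i\nu^{-1}$.

- $E_1$ is the Klingen Jacquet module. A constituent $\chi\otimes\rho$ of the normalized Jacquet module contributes $\chi\nu\rho$. It pairs with $\sigma\nu^{s-1}$ only if $\chi\rho\cong\sigma^\vee\nu^{-s}$. Since $\chi\omega_\rho=\omega_\pi$, this means
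$$\chi=\nu^{-2s},\qquad\rho\cong\sigma^\vee\nu^s. \tag{4}$$

**Part (b) for supercuspidal $\sigma$.** Only $E_3$ contributes, unless (4) holds with $s=1$. In that case $\pi$ is the irreducible representation $\nu^2\rtimes\sigma^\vee\nu^{-1}$, and Lemma 7.2 applies with $\sigma_1=\Sigma$.

**Part (b) in the remaining case.** Here $\sigma$ is not supercuspidal, $\omega_\pi$ is not a square, and $0$ is an exceptional pole. The central character of a special representation is a square. So $\sigma^\vee=\alpha_1\times\alpha_2$, with $\alpha_1\alpha_2=\omega_\pi$ and $\alpha_1\ne\alpha_2$.

By the known case of (c), one $\alpha_i$ is a direct summand of $\phi_\pi$. Since $\phi_\pi\cong\phi_\pi^\vee\otimes\omega_\pi$, both are. Thus
$$\phi_\pi=\alpha_1\oplus\alpha_2\oplus\phi'.$$
Here $\phi'$ has trivial monodromy, because $\det\phi'=\omega_\pi$ is not a square.

If $E_1$ or $E_2$ paired with $\sigma$, then some $\alpha_i\nu^{-1}$ would occur in $\phi_\pi$. The adjoint representation $\mathrm{Sym}^2\phi_\pi\otimes\omega_\pi^{-1}$ contains $(\alpha_1/\alpha_2)^{\pm1}$ and both $\phi'\alpha_i^{-1}$, so it would contain $\nu^{-1}$. Its $L$-factor would then have a pole at $s=1$. This is impossible for generic $\pi$ [GT]. So only $E_3$ contributes, and (b) follows.

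**Part (c).** It remains to prove that (1) and (3) are equivalent for supercuspidal $\sigma$.

First, (3) holds if and only if $L(s,\phi_\pi\otimes\phi_\sigma)$ has a pole at $0$. The only other possible source of such a pole is $\phi_\pi=\phi_\sigma^\vee\nu^{-1/2}\otimes\mathrm{sp}(2)$, where $\mathrm{sp}(2)$ is the Steinberg parameter. That parameter has determinant $\omega_\pi^2\nu^{-2}\neq\omega_\pi^2$, so it is excluded. By (a), it now suffices to show that a pole at $0$ is always exceptional.

The integrals (2) define an $R$-linear surjection
$$(E\otimes\sigma\otimes R)_{\mathrm{GL}_2}\longrightarrow L_{\rm reg}R,$$
where $\mathrm{GL}_2$ acts on $R$ by $\nu^{s-1}$. The piece $E_3$ maps into $R$, because it gives compactly supported integrands. The piece $E_2$ contributes nothing. So $L_{\rm reg}R/R$ is a quotient of $(E_1\otimes\sigma\otimes R)_{\mathrm{GL}_2}$.

The contribution of an irreducible constituent of $E_1$ is killed by some $1-cq^{-2s}$, by the action of the centre. It is therefore semisimple, with length at most one at $s=0$ by Schur's lemma. By (4), the order of the pole of $L_{\rm reg}$ at $0$ is at most the multiplicity $m$ of $1\otimes\sigma^\vee$ in the normalized Klingen Jacquet module.

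If $m=0$, any pole at $0$ is exceptional. If $m>0$, then $\pi$ is one of the two summands of $1\rtimes\sigma^\vee$. In that case $m=1$ and $\phi_\pi=\phi_\sigma^\vee\oplus\phi_\sigma^\vee$. By (a), $L^{\rm Nov}$ has a double pole at $0$, so the pole is again exceptional. ∎
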